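\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Hil}{\mathcal H}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{Uniform entropy dimension of Gaussian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dou, Huang and Park proved that for each $\tau\in(0,1)$ there is a measure preserving system in which every nontrivial finite partition has entropy dimension $\tau$. We give a short proof of this theorem. The example is the Gaussian system of an explicit multiplication operator, and one sequence of dimension $\tau$ generates entropy for all its nontrivial partitions. The same argument gives a zero entropy example for $\tau=1$. We also give a short proof of the disjointness theorem of these authors, without the ergodicity assumption.
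\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov entropy detects information that grows linearly in time, and other invariants are needed when the growth is slower. Kushnirenko \cite{Ku} obtained such invariants by observing a system only along a sequence of times. Katok and Thouvenot \cite{KT} defined slow entropy by counting Hamming balls, and Ferenczi and Park \cite{FP} built systems for which this count has intermediate growth.

In \cite{DHP}, Dou, Huang and Park asked how dense a sequence of times can be if observations along it are to yield information at a positive rate. The critical exponent is their entropy dimension. A system has uniform dimension if this exponent is the same for all nontrivial partitions, which is a zero entropy counterpart of the K-property. They proved that every $\tau\in(0,1)$ is the uniform dimension of some system \cite[Theorem 5.7]{DHP}. They also proved a disjointness theorem \cite[Theorem 3.6]{DHP}, by which the examples for different values of $\tau$ are disjoint.

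Their examples are built by cutting and stacking, with three kinds of tower operations and several interlocking sequences of parameters. The upper bound for the dimension needs a case by case count of names, together with the equivalence of two definitions of the dimension \cite[Proposition 2.4]{DHP}. The lower bound needs approximate independence of level sets, which is arranged by a special placement of spacers. Dou and Park \cite{DP} later realized every upper entropy dimension by skew products over irrational rotations, but the rotation factor prevents these from having positive uniform dimension. We know of no earlier proof of the existence theorem other than the original one.

We will replace the towers by one orthogonal operator $U$, given by a formula, and pass to its Gaussian system. The operator comes with an increasing sequence of subspaces $V_m$ of dimension $2^{m+1}$, and only two facts about it are used. First, up to time $N$ the orbit of a vector of $V_m$ stays close to a subspace of dimension $O(N^\tau)$. Rounding off the Gaussian coordinates of this subspace gives the upper bound. Second, the images of $V_m$ along a sequence of dimension $\tau$ are mutually orthogonal. This means exact independence in the Gaussian system, and gives the lower bound. No result of \cite{DHP} is used.

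The paper is arranged as follows. In section 2 we recall the definitions and the standard properties of entropy that we need. In section 3 we prove the disjointness theorem. In section 4, which does not depend on section 3, we construct the systems of uniform dimension and prove the main result, Theorem \ref{main}.

Several of the ideas come from earlier work. The closest is that of Ryzhikov \cite{R}, following his paper with Thouvenot \cite{RT} on Poisson suspensions. He uses orthogonal images of an increasing sequence of finite dimensional subspaces to obtain Gaussian systems in which every nontrivial partition has positive entropy along a family of arithmetic progressions. Our lower bound works by the same mechanism. The orthogonality itself is that of exponentials on a Cantor set, found by Jorgensen and Pedersen \cite{JP}, whose basic example corresponds to $\tau=1/2$. Rounding off coordinates in an orthonormal basis is the usual transform coding of information theory. What we add is that, for this operator, the lower bound is matched by an upper bound valid for all sequences and all partitions. In section 3 we use the infinite relatively independent joining, as does \cite{DHP} following \cite{GTW}. The way it produces a common factor is well known (see \cite{LPT,LRR}, and \cite{RT} for an application to sequence entropy). The saving there comes from comparing entropy generating sequences directly.

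\section{Entropy dimension}

A measure preserving system (MDS) $(X,\B,\mu,T)$ is always taken on a standard probability space. Partitions are finite and measurable, and a partition $\alpha$ is {\it nontrivial} if $H_\mu(\alpha)>0$. For a finite set $F\subset\N=\{1,2,\dots\}$ we write
$$\alpha^F=\bigvee_{j\in F}T^{-j}\alpha .$$

Let $S=\{s_1<s_2<\cdots\}\subset\N$ and put $S_n=\{s_1,\dots,s_n\}$. The {\it upper} and {\it lower dimensions} of $S$ are
$$\overline D(S)=\limsup_{n\to\infty}\frac{\log n}{\log s_n},\qquad
\underline D(S)=\liminf_{n\to\infty}\frac{\log n}{\log s_n}.$$
Equivalently, they are the critical values of $t$ for $\limsup_n n/s_n^{t}$ and $\liminf_n n/s_n^{t}$, which is how they appear in \cite{DHP}. Let $\E_\mu(T,\alpha)$ consist of the sequences $S$ with
$$\liminf_{n\to\infty}\frac1n H_\mu(\alpha^{S_n})>0 .$$
These are the {\it entropy generating sequences} of $\alpha$.

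\begin{definition}[\cite{DHP}]
The {\it upper} and {\it lower entropy dimensions} of $\alpha$ are
$$\overline D_\mu(T,\alpha)=\sup_{S\in\E_\mu(T,\alpha)}\overline D(S),\qquad
\underline D_\mu(T,\alpha)=\sup_{S\in\E_\mu(T,\alpha)}\underline D(S),$$
where $\sup\emptyset=0$. Put $\overline D_\mu(X,T)=\sup_\alpha\overline D_\mu(T,\alpha)$ and
$$Dims_\mu(X,T)=\{\overline D_\mu(T,\{A,A^c\}):A\in\B,\ 0<\mu(A)<1\}.$$
The system has {\it uniform dimension $\tau$}, or is {\it $\tau$-u.d.}, if $Dims_\mu(X,T)=\{\tau\}$.
\end{definition}

We use only basic properties of entropy (see \cite[Chapter 4]{W}). By subadditivity, for any partitions $\alpha$ and $\gamma$,
\begin{equation}\label{sub1}
H_\mu(\alpha^F)\le H_\mu(\gamma)+\sum_{j\in F}H_\mu(T^{-j}\alpha\,|\,\gamma).
\end{equation}
The choice $\gamma=(\beta_1\vee\dots\vee\beta_p)^F$ gives
\begin{equation}\label{sub2}
H_\mu(\alpha^F)\le\sum_{i=1}^pH_\mu(\beta_i^F)+|F|\,H_\mu(\alpha\,|\,\beta_1\vee\dots\vee\beta_p).
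\end{equation}
The conditional entropies will be controlled by two facts.
\begin{enumerate}
\item[(A)] If $\alpha$ is measurable (mod $\mu$) with respect to the $\sigma$-algebra generated by a family of partitions, then $H_\mu(\alpha\,|\,\beta_1\vee\dots\vee\beta_p)$ can be made arbitrarily small with finitely many members $\beta_1,\dots,\beta_p$ of the family.
\item[(B)] If $B$ is a union of atoms of $\gamma$ and $\mu(A\Delta B)\le t\le\frac12$, then
$$H_\mu(\{A,A^c\}\,|\,\gamma)\le\eta(t):=-t\log t-(1-t)\log(1-t).$$
\end{enumerate}
Fact (A) follows from the martingale theorem. Fact (B) holds because $B$ and $A\Delta B$ together determine $A$.

\section{Factors and joinings}

A {\it joining} of two MDS's $(X,\B,\mu,T)$ and $(Y,\mathcal D,\nu,T')$ is a $T\times T'$-invariant probability measure with marginals $\mu$ and $\nu$. The systems are {\it disjoint} if $\mu\times\nu$ is their only joining.

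\begin{theorem}\label{disjoint}
Let $(X,\B,\mu,T)$ be an invertible MDS and let $(Y,\mathcal D,\nu,T')$ be any MDS. If they are not disjoint, then there are nontrivial two-set partitions $\alpha$ of $X$ and $\beta$ of $Y$ such that
$$\E_\mu(T,\alpha)\subset\E_\nu(T',\beta).$$
In particular, they are disjoint if every element of $Dims_\mu(X,T)$ is larger than $\overline D_\nu(Y,T')$.
\end{theorem}

\begin{proof}
Let $\lambda=\int\delta_x\times\lambda_x\,d\mu(x)$ be a joining other than $\mu\times\nu$. Then for some $B\in\mathcal D$ the function $x\mapsto\lambda_x(B)$ is not a.e.\ constant. Hence $\beta=\{B,B^c\}$ is nontrivial, and so is $\alpha=\{A,A^c\}$, where $A=\{x:\lambda_x(B)>c\}$ for a suitable $c$.

As $T$ is invertible, uniqueness of disintegration gives $T'\lambda_x=\lambda_{Tx}$ a.e. So the measure
$$\rho=\int\delta_x\times\lambda_x\times\lambda_x\times\cdots\,d\mu(x)$$
on $X\times Y^{\N}$ is invariant under $T\times T'\times T'\times\cdots$, and its marginals are $\mu,\nu,\nu,\dots$. Regard $\alpha$ as a partition of this space, and let $\beta_i$ be the copy of $\beta$ on the coordinate $y_i$. By the strong law of large numbers,
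$$\lambda_x(B)=\lim_{p\to\infty}\frac1p\sum_{i=1}^p1_B(y_i)\qquad\rho\text{-a.e.}$$
Thus $\alpha$ is measurable (mod $\rho$) with respect to $\bigvee_i\beta_i$.

Let $S\in\E_\mu(T,\alpha)$ and $\kappa=\liminf_n\frac1nH_\mu(\alpha^{S_n})>0$. By (A), choose $p$ with $H_\rho(\alpha\,|\,\beta_1\vee\dots\vee\beta_p)\le\kappa/2$. Then \eqref{sub2} gives
$$H_\mu(\alpha^{S_n})\le p\,H_\nu(\beta^{S_n})+n\kappa/2$$
for all $n$, and so $S\in\E_\nu(T',\beta)$. This inclusion implies $\overline D_\mu(T,\alpha)\le\overline D_\nu(Y,T')$, which proves the last assertion.
\end{proof}

\section{The existence of u.d. MDS's}

In this section we fix $\tau\in(0,1]$ and construct a $\tau$-u.d.\ system of zero entropy.

We first recall the classical Gaussian construction (see \cite[Appendices C and E]{Ke}). Let $U$ be an invertible linear isometry of a real Hilbert space $\Hil$ with orthonormal basis $u_1,u_2,\dots$. Let $X=\R^{\N}$, with its Borel $\sigma$-algebra $\B$ and the product $\mu$ of standard normal laws. Put
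$$G(f)(x)=\sum_i\langle f,u_i\rangle x_i\quad(f\in\Hil),\qquad Tx=\big(G(Uu_i)(x)\big)_{i\in\N}.$$
Then $G:\Hil\to L^2(\mu)$ is a linear isometry, and the variables $G(f)$ are centered, jointly Gaussian, and generate $\B$. In particular, $G$ takes pairwise orthogonal subspaces to jointly independent families of random variables. The map $T$ preserves $\mu$ and satisfies
$$G(f)\circ T=G(Uf).$$
It is invertible (mod $\mu$), its inverse being obtained in the same way from $U^{-1}$. We call $(X,\B,\mu,T)$ the {\it Gaussian system} of $U$.

\subsection{The choice of the parameters.}\ \

Let $a_k=\lfloor k/\tau\rfloor$ if $\tau<1$, and $a_k=k+\lfloor\sqrt k\rfloor$ if $\tau=1$. In both cases $0=a_0<a_1<\cdots$, $k/a_k\to\tau$ and $a_k-k\to\infty$. Put $q_k=2^{a_k}$. Using the binary expansion of $n\in\N$, define
$$s_n=\sum_{k\ge0}\varepsilon_kq_k\qquad\text{for}\qquad n=\sum_{k\ge0}\varepsilon_k2^k,\quad\varepsilon_k\in\{0,1\}.$$
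Since $q_0+\dots+q_{k-1}<q_k$, the sequence $S=\{s_n\}$ is increasing, and $q_k\le s_n<2q_k$ when $2^k\le n<2^{k+1}$. Hence
\begin{equation}\label{dimS}
\underline D(S)=\overline D(S)=\lim_{k\to\infty}\frac k{a_k}=\tau .
\end{equation}

\subsection{The construction.}\ \

Let $\Omega$ be the space of $0$--$1$ sequences $\omega=(\omega_0,\omega_1,\dots)$ with the fair coin tossing measure. Let $\Hil=L^2(\Omega;\mathbb C)$, regarded as a real Hilbert space with $\langle f,g\rangle=\operatorname{Re}\int f\bar g$. Define
$$Uf=e^{\pi\ii\theta}f,\qquad\text{where}\quad\theta(\omega)=\sum_{k\ge0}\frac{\omega_k}{q_k}.$$
From now on $(X,\B,\mu,T)$ is the Gaussian system of this operator.

Let $V_m\subset\Hil$ consist of the functions of $\omega_0,\dots,\omega_{m-1}$. These subspaces increase, their union is dense, and $V_m$ has real dimension $2^{m+1}$.

\begin{lemma}\label{operator}
Let $m\in\N$.
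\begin{enumerate}
\item If $f\in V_m$ is a unit vector, $\ell\ge m$ and $j\in\N$, then the distance from $U^jf$ to $V_\ell$ is at most $2\pi j/q_\ell$.
\item The subspaces $U^{s_n}V_m$, where $n$ runs over the positive multiples of $2^m$, are pairwise orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $\theta_\ell=\sum_{k<\ell}\omega_k/q_k$. Then $e^{\pi\ii j\theta_\ell}f\in V_\ell$, and
$$|e^{\pi\ii j\theta}-e^{\pi\ii j\theta_\ell}|\le\pi j\sum_{k\ge\ell}\frac1{q_k}\le\frac{2\pi j}{q_\ell}.$$

(2). Let $n\ne n'$ be multiples of $2^m$, and let $k$ be the lowest place where their binary digits differ. Then $k\ge m$, and $s_n-s_{n'}$ is an odd multiple of $q_k$. Flipping $\omega_k$ preserves the measure, leaves any $f,g\in V_m$ unchanged, and changes $\theta$ by $\pm1/q_k$. It therefore reverses the sign of $e^{\pi\ii(s_n-s_{n'})\theta}f\bar g$. So this function has integral zero, and $\langle U^{s_n}f,U^{s_{n'}}g\rangle=0$.
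\end{proof}

\subsection{The upper bound of the entropy dimension.}\ \

\begin{lemma}\label{upper}
If $R$ is an entropy generating sequence of some partition of $X$, then
\begin{equation}\label{count}
\sup_{k\ge0}\,2^{-k}\,|R\cap[1,q_k]|<\infty .
\end{equation}
Consequently $\overline D(R)\le\tau$.
\end{lemma}

\begin{proof}
Put $F_k=R\cap[1,q_k]$, and suppose that $2^k/|F_k|\to0$ as $k\to\infty$ along an infinite set $K$. We will show that
$$h(\alpha):=\limsup_{k\to\infty,\ k\in K}\frac{H_\mu(\alpha^{F_k})}{|F_k|}=0$$
for every partition $\alpha$. As the $F_k$ are initial segments of $R$, this contradicts the hypothesis.

By \eqref{sub2}, $h(\alpha)\le\sum_{i}h(\beta_i)+H_\mu(\alpha\,|\,\beta_1\vee\dots\vee\beta_p)$. So by (A) it is enough to treat a family of partitions that generates $\B$. We may thus assume that $\alpha=\{A,A^c\}$ with $A=\{G(f)>c\}$, where $c\in\R$ and $f$ is a unit vector in some $V_m$.

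Fix $0<\epsilon<\frac14$. Choose $b\in\N$ with $2\pi2^{-b}\le\epsilon^2$. Choose also an odd Borel function $\varphi:\R\to\R$, taking a finite number $L$ of values, such that $\|\xi-\varphi(\xi)\|_2\le\epsilon^2$ for a standard normal variable $\xi$. Given $k\ge m$, let $v_1,\dots,v_d$ be an orthonormal basis of $V_{k+b}$, where $d=2^{k+b+1}$. The variables $\xi_i=G(v_i)$ are independent and standard normal. Let $\gamma$ be the partition of $X$ according to the values of $\varphi(\xi_1),\dots,\varphi(\xi_d)$, so that $H_\mu(\gamma)\le d\log L$.

Let $1\le j\le q_k$, and let $\sum_ic_iv_i$ be the orthogonal projection of $U^jf$ onto $V_{k+b}$. Then $\sum_ic_i^2\le1$. Since $q_{k+b}\ge2^bq_k$, Lemma \ref{operator} (1) shows that this projection is within $\epsilon^2$ of $U^jf$. Put
$$W=G(U^jf),\qquad Z=\sum_ic_i\varphi(\xi_i).$$
The errors $\xi_i-\varphi(\xi_i)$ are independent and have mean zero, so they are orthogonal. Therefore
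$$\|W-Z\|_2\le\epsilon^2+\Big\|\sum_ic_i\big(\xi_i-\varphi(\xi_i)\big)\Big\|_2\le2\epsilon^2 .$$
Now $T^{-j}A=\{W>c\}$, and $W$ is standard normal, so its density is less than $\frac12$. By Chebyshev's inequality,
\begin{align*}
\mu\big(T^{-j}A\,\Delta\,\{Z>c\}\big)&\le\mu(|W-c|\le\epsilon)+\mu(|W-Z|>\epsilon)\\
&\le\epsilon+4\epsilon^2\le2\epsilon .
\end{align*}
The set $\{Z>c\}$ is a union of atoms of $\gamma$, so (B) gives $H_\mu(T^{-j}\alpha\,|\,\gamma)\le\eta(2\epsilon)$. By \eqref{sub1},
$$H_\mu(\alpha^{F_k})\le2^{k+b+1}\log L+|F_k|\,\eta(2\epsilon).$$
As $b$ and $L$ do not depend on $k$, we get $h(\alpha)\le\eta(2\epsilon)$. Letting $\epsilon\to0$ gives $h(\alpha)=0$, and \eqref{count} is proved.

Finally write $R=\{r_1<r_2<\cdots\}$, and take $C\in\N$ with $|F_k|<2^{k+C}$ for all $k$. If $k\ge1$ and $2^{k+C}\le n<2^{k+C+1}$, then $r_n>q_k$, and so $\log n/\log r_n\le(k+C+1)/a_k$. Hence $\overline D(R)\le\tau$.
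\end{proof}

\subsection{The lower bound.}\ \

\begin{lemma}\label{lower}
$S$ is an entropy generating sequence of every nontrivial partition $\alpha$ of $X$.
\end{lemma}

\begin{proof}
Let $\B_m$ be the $\sigma$-algebra generated by $G(V_m)$. These $\sigma$-algebras increase to $\B$. By (A) there are $m$ and a $\B_m$-measurable partition $\beta$ with
$$\kappa:=H_\mu(\alpha)-H_\mu(\alpha|\beta)=H_\mu(\beta)-H_\mu(\beta|\alpha)>0 .$$
Given $n$, let $F=\{s_i:1\le i\le n,\ 2^m\text{ divides }i\}$. Since $T^{-j}\B_m$ is generated by $G(U^jV_m)$, Lemma \ref{operator} (2) shows that the partitions $T^{-j}\beta$, $j\in F$, are jointly independent. Applying \eqref{sub2} to $\beta$, we get
$$|F|\,H_\mu(\beta)=H_\mu(\beta^F)\le H_\mu(\alpha^F)+|F|\,H_\mu(\beta|\alpha).$$
Hence $H_\mu(\alpha^{S_n})\ge H_\mu(\alpha^F)\ge\kappa|F|=\kappa\lfloor n/2^m\rfloor$ for all $n$.
\end{proof}

\begin{theorem}\label{main}
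For each $\tau\in(0,1]$, the invertible MDS $(X,\B,\mu,T)$ satisfies
$$\underline D_\mu(T,\alpha)=\overline D_\mu(T,\alpha)=\tau$$
for every nontrivial partition $\alpha$. In particular it is a $\tau$-u.d.\ system. It is ergodic and has zero entropy.
\end{theorem}

\begin{proof}
By \eqref{dimS}, Lemma \ref{lower} and Lemma \ref{upper},
$$\tau=\underline D(S)\le\underline D_\mu(T,\alpha)\le\overline D_\mu(T,\alpha)\le\tau .$$
A partition into invariant sets has no entropy generating sequence, so it is trivial by Lemma \ref{lower}. Thus $T$ is ergodic. Since $q_k/2^k\to\infty$, the sequence $R=\N$ violates \eqref{count}. So it generates entropy for no partition, which means that $h_\mu(T)=0$.
\end{proof}

\begin{remark}
The system is weakly mixing. Otherwise it would have a nontrivial factor with discrete spectrum. All sequence entropies of such a factor vanish \cite{Ku}, contrary to Lemma \ref{lower}.
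\end{remark}

\begin{remark}
Lemma \ref{operator}, Lemma \ref{lower} and the bound \eqref{count} hold for any integers $0=a_0<a_1<\cdots$. The estimates for $s_n$ and $r_n$ above then give
$$\underline D_\mu(T,\alpha)=\liminf_{k\to\infty}\frac k{a_k},\qquad
\overline D_\mu(T,\alpha)=\limsup_{k\to\infty}\frac k{a_k}$$
for every nontrivial partition $\alpha$. So the construction also yields u.d.\ systems whose lower and upper entropy dimensions differ.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DHP} D. Dou, W. Huang and K. K. Park, {\it Entropy dimension of measure preserving systems}, Trans. Amer. Math. Soc. {\bf 371} (2019), 7029--7065. Statement numbers refer to arXiv:1312.7225.

\bibitem{DP} D. Dou and K. K. Park, {\it Entropy dimension for deterministic walks in random sceneries}, arXiv:1809.02086.

\bibitem{FP} S. Ferenczi and K. K. Park, {\it Entropy dimensions and a class of constructive examples}, Discrete Contin. Dyn. Syst. {\bf 17} (2007), 133--141.

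\bibitem{GTW} E. Glasner, J.-P. Thouvenot and B. Weiss, {\it Entropy theory without a past}, Ergodic Theory Dynam. Systems {\bf 20} (2000), 1355--1370.

\bibitem{JP} P. E. T. Jorgensen and S. Pedersen, {\it Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. {\bf 75} (1998), 185--228.

\bibitem{KT} A. Katok and J.-P. Thouvenot, {\it Slow entropy type invariants and smooth realization of commuting measure-preserving transformations}, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 33} (1997), 323--338.

\bibitem{Ke} A. S. Kechris, {\it Global aspects of ergodic group actions}, Math. Surveys Monogr. {\bf 160}, Amer. Math. Soc., 2010.

\bibitem{Ku} A. G. Kushnirenko, {\it On metric invariants of entropy type}, Russian Math. Surveys {\bf 22} (1967), no. 5, 53--61.

\bibitem{LPT} M. Lema\'nczyk, F. Parreau and J.-P. Thouvenot, {\it Gaussian automorphisms whose ergodic self-joinings are Gaussian}, Fund. Math. {\bf 164} (2000), 253--293.

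\bibitem{LRR} E. Lesigne, B. Rittaud and T. de la Rue, {\it Weak disjointness of measure-preserving dynamical systems}, Ergodic Theory Dynam. Systems {\bf 23} (2003), 1173--1198.

\bibitem{R} V. V. Ryzhikov, {\it Gaussian factors, spectra, and $P$-entropy}, arXiv:2405.20297.

\bibitem{RT} V. V. Ryzhikov and J.-P. Thouvenot, {\it Quasi-similarity, entropy and disjointness of ergodic systems}, arXiv:2303.09546.

\bibitem{W} P. Walters, {\it An introduction to ergodic theory}, Grad. Texts in Math. {\bf 79}, Springer, 1982.

\end{thebibliography}

\end{document}
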